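# Kasner transitions and chaos at a spatially curved loop quantum cosmology bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the spatial curvature is negligible, the loop quantum cosmology bounce changes the Kasner exponents by $k_i\to\frac23-k_i$. I study the effective Bianchi II dynamics, in vacuum or with a massless scalar field, with no restriction on the curvature. Apart from the axisymmetric vacuum case, every solution with a classical regime joins two Kasner epochs, and the known rule holds with a uniform error bound. At finite curvature the two discrete outcomes of that rule open into a continuum: in terms of $\xi=\frac12\ln[(1-k_1)/(1+3k_1)]$, a transition $\xi_-\to\xi_+$ occurs whenever $\xi_-$, $\xi_+$ and $\ln3$ are the sides of a triangle. I use this to prove that the Bianchi IX space-time with a massless scalar field has positive topological entropy for every sufficiently large scalar momentum, with more than $1/4$ per cycle.

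## I. Introduction

A quantum theory of gravity should say what replaces the big-bang singularity. In loop quantum cosmology (LQC) the answer is a bounce [1], and there are effective equations describing it for the Bianchi I, II and IX space-times [2, 3]. These models matter because the Belinski–Khalatnikov–Lifshitz (BKL) picture describes a generic space-like singularity as a succession of Kasner epochs linked by Bianchi II transitions [4].

Following numerical work of Gupt and Singh [5], Wilson-Ewing showed that the Bianchi I bounce is itself a Kasner transition, with $k_i\to\frac23-k_i$ [6, 7]. He applied this rule to types II and IX by assuming that the spatial curvature is negligible at the bounce. The rule was later found in a class of modified gravity theories [8] and placed within a classification of ultralocal bounces [9]. These extensions also neglect the spatial curvature.

Two questions were left open in [6]: what happens when a curvature wall acts during the bounce, and whether the cyclic Bianchi IX dynamics are chaotic. Singularity resolution for Bianchi II is known [10], but to my knowledge these two questions have only been studied numerically [11, 12]. The closest work is that of Blackmore and Wilson-Ewing [12]. In vacuum they observed a continuous interpolation between the predictions of [6] when wall and bounce overlap, and they found indications of chaos. Recent numerics measure the classical mixing that occurs before the Planck scale is reached [13].

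This paper gives two analytic results.

- Theorem 1 describes the Bianchi II bounce at arbitrary curvature, in vacuum or with a scalar field. It contains the rule of [6] as a limit, with an error bound, and exhibits an explicit two-dimensional region of further transitions.
- Theorem 2 uses these new transitions to prove chaos for Bianchi IX with a massless scalar field. Chaos in vacuum remains open.

The second proof borrows from dynamical systems. The description of a smoothed billiard corner by a scattering function is due to Turaev and Rom-Kedar [14], and the shadowing of chains of singular orbits is the anti-integrable limit of Aubry and Abramovici, developed for billiards by Bolotin [15]. The estimates needed here are derived below. The only outside tools are basic facts about ordinary differential equations, topological entropy and the Brouwer degree [16].

Section II fixes the notation and rewrites the known rules, Sec. III contains the proofs, and Sec. IV discusses their scope.

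## II. Classical Theory

Let $a_i$ be the directional scale factors and $V=a_1a_2a_3$. Lengths are measured in units of $\gamma\sqrt\Delta\sim\ell_{\rm Pl}$, a prime denotes $d/d\tau=V\,d/dt$, and $i,j,k$ are always distinct. In terms of the variables of [6], set $q_i=\ln(a_ja_k)$, $P_i=p_iK_i/\ell_o^3$ and $m=\sqrt{4\pi G}\,|p_\phi|/\ell_o^3$. After a constant factor is absorbed into the bracket, the constraint is

$$
\mathcal C=-(P_1P_2+P_1P_3+P_2P_3)+U+m^2=0,\qquad \{P_i,q_j\}=\delta_{ij}. \tag{1}
$$

The spatial curvature is ${}^{(3)}\!R=-2U/V^2$. For the space-times needed here,

$$
U=N^2-W^2,\qquad N=\tfrac12a_1^2,
$$

with $W=0$ for Bianchi II, and $W=a_1a_2$ for axisymmetric Bianchi IX ($a_2=a_3$, $P_2=P_3$). Bianchi I corresponds to setting $N=W=0$. Define

$$
\Pi=\frac{P_2+P_3}2+P_1,\qquad D=\frac{P_2+P_3}2-P_1,\qquad E=\frac{P_2-P_3}2,\qquad M^2=m^2+E^2,
$$

so that (1) reads $\Pi^2-P_1^2=M^2+U$. I assume $M>0$, which excludes only the axisymmetric vacuum.

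### A. Bianchi I

The momenta are constant and $k_i=P_i/\sum_lP_l$. Write $(\Pi,P_1)=M(\pm\cosh\zeta,\sinh\zeta)$, with the upper sign for expansion, and let $\eta=\frac12\ln3$, so $\tanh\eta=\frac12$. Then

$$
D=\sqrt3\,M\sinh\delta,\qquad \delta=\pm\eta-\zeta. \tag{2}
$$

The rule $k_i\to\frac23-k_i$ says that the bounce preserves $D$, $E$ and $m$. It is therefore the boost $\zeta\to\zeta+\ln 3$.

### B. Bianchi II

Now $\Pi$ and $E$ are constant, and the BKL transition is $\zeta\to-\zeta$. The Kasner epoch at large volume has $k_1<0$. In terms of its rapidity $\xi=|\zeta|$,

$$
e^{2\xi}=\frac{1-k_1}{1+3k_1},\qquad \frac{k_2-k_3}{\sqrt{(1-k_1)(1+3k_1)}}=\pm\frac EM . \tag{3}
$$

Given the constants $E$ and $m$, a transition is thus specified by the rapidities $\xi_-$ and $\xi_+$ in the far past and future. If the wall is negligible at the bounce, composing the two rules gives

$$
(\xi_-,\xi_+)=\big(|\delta+\eta|,\,|\delta-\eta|\big), \tag{4}
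$$

with $\delta$ evaluated at the bounce. So $\xi_+$ is either $\xi_-+\ln3$ or $|\xi_--\ln3|$. These are the alternatives listed in [6], whose threshold $k_1=-2/7$ is $\xi_-=\ln3$. As $\delta$ varies, (4) traces the boundary of the half-strip

$$
\mathcal T=\{\,|\xi_+-\xi_-|<\ln3<\xi_++\xi_-\,\}. \tag{5}
$$

### C. Bianchi IX

In the axisymmetric model the equations separate into $(\ln a_1)''=-\frac12a_1^4$ and $(\ln W)''=-W^2$. The classical dynamics are integrable, and $W$ acts as a second wall that causes the recollapse.

## III. Effective Loop Quantum Cosmology

As in [6], I use the 'K' quantization without inverse triad corrections [3]:

$$
\mathcal C=-V^2S+U+m^2=0,\qquad S=s_1s_2+s_1s_3+s_2s_3,\qquad s_i=\sin x_i,\qquad x_i=P_i/V .
$$

Let

$$
S_i=(s_j+s_k)\cos x_i,\qquad \Gamma=2S-\sum_ix_iS_i,\qquad \theta=\tfrac12\sum_iS_i,\qquad h=\theta-S_1 .
$$

Hamilton's equations are $q_i'=VS_i$ and $P_i'=-\frac12V^2\Gamma+\partial U/\partial q_i$. They give

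$$
\begin{gathered}
V'=V^2\theta,\qquad N'=2VhN,\qquad W'=VS_3W,\qquad E'=0,\\
D'=4N^2-W^2,\qquad P_1'=-\tfrac12V^2\Gamma-2N^2,\qquad \Pi'=-V^2\Gamma-W^2 .
\end{gathered} \tag{6}
$$

I also write $y=(x_2+x_3)/2$, $b=\Pi/V=x_1+y$, $\nu=D/V$ and $\epsilon=E/V$. For small $x$,

$$
S=b^2-x_1^2-\epsilon^2+O(|x|^4),\qquad \Gamma=O(|x|^4),\qquad S_i=x_j+x_k+O(|x|^3). \tag{7}
$$

The equations are invariant under the common shift $x_i\to x_i+\pi$ and under the time reversal $x_i\to\pi-x_i$, $\tau\to-\tau$. The classical regime is where all $x_i$ are small, up to the shift. Below, $C$ and $c$ denote positive constants that may change from line to line.

### A. A clock for the bounce

Let

$$
\mathcal D=\{x:\ S>0,\quad 0<x_i+x_j<2\pi,\quad |x_i-x_j|<\pi\ \text{ for all pairs}\}.
$$

Since $(s_i+s_j)(s_i+s_k)=S+s_i^2$, the three sums $s_i+s_j$ have a common sign when $S>0$. So a classical state with $S>0$ lies in $\mathcal D$ if it is expanding, and does so after the shift if it is contracting.

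**Lemma 1.** *A solution in $\mathcal D$ stays there while $S>0$. In $\mathcal D$ one has $|x|\le Cb$ and $\Gamma\geq 0$. The positive quantities $\Pi$ and $\bar\Pi=2\pi V-\Pi$ are respectively non-increasing and non-decreasing, and $u=\frac12\ln(\bar\Pi/\Pi)$ satisfies*

$$
u'\ge\frac V\pi\sqrt{3S},\qquad \sum_i\left|\frac{dq_i}{du}\right|\le2\pi . \tag{8}
$$

*Proof.* The sums $s_i+s_j=2\sin\frac{x_i+x_j}2\cos\frac{x_i-x_j}2$ are positive inside the polyhedron that defines $\mathcal D$. On each face one of them vanishes, and there $S=-s_i^2\le0$. This proves the first claim.

In the polyhedron $-\pi/2<x_i<3\pi/2$. If $s_i<0$, then $S>0$ gives

$$
|s_i|<\frac{s_js_k}{s_j+s_k}\le\frac{s_j+s_k}4\le\frac12 ,
$$

so $-\pi/6<x_i<7\pi/6$. For $x_1<0$ the same inequality gives $|s_1|\le\frac12\sin y\le\sin(y/2)$. Hence $x_1\ge-y/2$ always. Together with $-x_1<x_{2,3}<2y+x_1$, this gives $|x|\le Cb$.

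Next, $\Gamma=\sum_if(x_i)(s_j+s_k)$, where $f(x)=\sin x-x\cos x$ is non-negative on $[0,7\pi/6]$. At most one $x_i$ is negative. If it is $x_1$, say, then $|x_1|<x_2,x_3<\pi$. The function $\psi(x)=1-x\cot x$ is even and increases from zero on $(0,\pi)$, so

$$
\Gamma=\sum_i\psi(x_i)\,s_i(s_j+s_k)\ge2\psi(x_1)S\ge0 .
$$

Thus $\Gamma\ge0$ on $\mathcal D$. By time reversal, so is $\bar\Gamma(x)=\Gamma(\pi-x)=\Gamma+2\pi\theta$. By (6), $\Pi'\le-V^2\Gamma$ and $\bar\Pi'\ge V^2\bar\Gamma$.

Finally, with $v=\pi/2-x$ and $|v|<2\pi/3$,

$$
f(x)+f(\pi-x)=2(\cos v+v\sin v)\ge2 .
$$

So $\Gamma+\bar\Gamma\ge4s$, where $s=\sum_is_i\ge\sqrt{3S}$. Since $\Pi,\bar\Pi<2\pi V$, it follows that $u'\ge Vs/\pi$. Also $\sum_i|q_i'|\le2Vs$, which completes (8). ∎

Since $b=2\pi/(1+e^{2u})$, the clock $u$ runs from classical contraction at $-\infty$ to classical expansion at $+\infty$. I call $u=0$ the *midpoint* of the bounce. There $b=\pi$ and

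$$
S=(1+2\cos\epsilon)\cos^2(\nu/2)-\sin^2\epsilon . \tag{9}
$$

### B. Bianchi II

Fix $m$ and $E$, and mark midpoint values by a subscript $0$. For given $D_0$, the function (9) is non-increasing in $1/V$, starts at $3$, and reaches zero by the time $x$ leaves the polyhedron. The constraint $S=(m^2+N_0^2)/V^2$ therefore has exactly one solution in $\mathcal D$. Midpoints are thus parametrized by the half-plane $D_0\in\mathbb R$, $N_0>0$.

Write $\Xi(D_0,N_0)=(\xi_-,\xi_+)$. Call a pair $p$ *essential* if $\Xi$ has non-zero degree over $p$ on some bounded open set whose closure lies in this half-plane. In particular, an essential pair is realized by a solution. Define also

$$
L=\sqrt{D^2+3M^2+3N^2},\qquad \sigma=\frac{3Vh+2D}L .
$$

**Theorem 1.** *Consider the Bianchi II solutions in $\mathcal D$ with $M>0$.*

*(a) Each exists for all $t$, has exactly one midpoint, and tends to a contracting Kasner epoch in the past and an expanding one in the future. Their exponents are given by (3) with $\xi_\pm>0$. The map $\Xi$ is continuous, and*

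$$
\tanh\frac{\xi_+-\xi_-}2=\frac{\int\sigma N^2\,d\tau}{2\int N^2\,d\tau}. \tag{10}
$$

*(b) Let $D_0=\sqrt3M\sinh\delta$. There is an absolute constant $C$ such that*

$$
\left|1-\frac{\cosh(\delta\mp\eta)}{\cosh\xi_\pm}\right|\le C\,\big|{}^{(3)}\!R_0\big|^{1/6},\qquad |\xi_+-\xi_-|\le C . \tag{11}
$$

*(c) For every $m$ and $E$, every pair in $\mathcal T$ is essential.*

*(d) If $E=0$, then as $(D_0,N_0)\to0$,*

$$
\xi_\pm=\eta\mp\frac{D_0}{\sqrt3\,m}-\kappa\frac{N_0^2}{m^2}+o\big(|D_0|+N_0^2\big),\qquad \kappa=\frac43\int_0^\infty e^{-s}\cosh^{1/3}\!s\,ds-1>\frac13 . \tag{12}
$$

*Moreover, there is an $\eta_0<\eta$ such that every pair in $(\eta_0,\eta)^2$ is essential.*

Time reversal, combined with the exchange of axes 2 and 3, gives $\xi_-(D_0,N_0)=\xi_+(-D_0,N_0)$. It is therefore enough to estimate the future evolution.

*Proof of (a).* The constraint gives $S=(m^2+N^2)/V^2>0$. So $x$ stays in $\mathcal D$, the $dq_i/dt$ are bounded, and the solution is global.

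If $u$ were bounded above, (8) would make the $q_i$ converge. Then $S$ would have a positive limit, and (8) would force $u\to\infty$, a contradiction. Hence $u\to\infty$ and $x\to0$. Because $M^2\le V^2(S+\epsilon^2)\le C\Pi^2$, the function $\Pi$ has a limit $\Pi_+>0$, and $V=\Pi/b\to\infty$.

By (7) there is an absolute $b_*<\pi$ such that $\theta\ge b/2$ for $b\le b_*$. In this range $|(\ln\Pi)'|\le CVb^3$ and $-b'=V(\Gamma+\theta b)\ge Vb^2/2$. Dividing and integrating,

$$
0\le\ln(\Pi/\Pi_+)\le Cb^2\qquad (b\le b_*). \tag{13}
$$

Also $\Pi/2\le(\ln V)'\le C\Pi$, so $\tau\to\infty$ and $V$ grows exponentially in $\tau$.

The quantity $D$ increases and $|D|\le C\Pi$. So $D$ converges and $\int N^2d\tau<\infty$. The constraint

$$
\Pi^2-P_1^2=M^2+N^2+O(V^{-2})
$$

shows that $N$ converges too, necessarily to zero. Thus $(\Pi,P_1)\to M(\cosh\xi_+,-\sinh\xi_+)$ for some $\xi_+$.

If $\xi_+\le0$, then the decreasing function $P_1$ is non-negative. Since $(\ln a_1)'=P_1+O(V^{-2})$, this contradicts $N\to0$. So $\xi_+>0$. Continuity of $\Xi$ follows from (13) and continuous dependence over finite times.

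Finally, (6) and (7) give

$$
L'=\tfrac12\sigma D',\qquad L=(2\Pi-P_1)\big(1+O(b^2)\big),\qquad \sigma=1+O(b^2). \tag{14}
$$

The limiting values are $D_\pm=\pm\sqrt3M\sinh(\xi_\pm+\eta)$ and $L_\pm=\sqrt3M\cosh(\xi_\pm+\eta)$. Therefore $(L_+-L_-)/(D_+-D_-)=\tanh\frac12(\xi_+-\xi_-)$, and integrating the first equation of (14) gives (10).

*Proof of (b).* By (9), the ratio $L_0^2/V_0^2=\nu^2+3\epsilon^2+3S$ lies between two absolute positive constants. For $u\ge0$, Lemma 1 gives $\pi V_0e^{-2u}\le\Pi\le\pi V_0$. Let $u_*$ be the clock reading at $b=b_*$. Using (13) beyond $u_*$,

$$
cL_0\le M\cosh\xi_\pm\le CL_0 . \tag{15}
$$

This proves the second bound in (11).

Since $V\sqrt S\ge N$, (8) gives $N\le N_0e^{2\pi u}$ and $0<dD/du\le4\pi N/\sqrt3$. Combine these with (13), (14) and the identity $3\Pi=2(2\Pi-P_1)-D$. For every $u\ge u_*$,

$$
3\Pi_+=2L-D+O(L_0e^{-4u})=2\sqrt{D_0^2+3M^2}-D_0+O\big(N_0e^{2\pi u}+L_0e^{-4u}\big).
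$$

The leading term equals $3M\cosh(\delta-\eta)$. Choose $u=u_*+\frac1{12}\ln(L_0/N_0)$. As $1-\pi/6>1/3$, the error is at most $CL_0(N_0/L_0)^{1/3}$. The first bound in (11) now follows from (15) and ${}^{(3)}\!R_0=-2N_0^2/V_0^2$.

*Proof of (c).* By (11), $\Xi$ extends continuously to the line $N_0=0$. There it equals (4), and it maps the line homeomorphically onto $\partial\mathcal T$. By (15), both $\xi_\pm$ tend to infinity as $(D_0,N_0)\to\infty$.

Fix $p\in\mathcal T$ and take a large half-disc. The image of its boundary follows $\partial\mathcal T$ and closes up inside the quadrant where both coordinates exceed those of $p$. It therefore winds once around $p$. The preimage of $p$ is compact and avoids $N_0=0$, so $p$ is essential.

*Proof of (d).* The Bianchi II equations are invariant under a common rescaling of $V,P_i,N,m$, so set $m=1$. By (14),

$$
3\cosh\xi_+=2L_0-D_0-4\int_0^\infty(1-\sigma)N^2\,d\tau . \tag{16}
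$$

As $(D_0,N_0)\to0$, the solution converges on bounded intervals to the isotropic bounce, for which $3V^2\sin^2y=1$ and $y'=-\sqrt3\sin y$. With $s=\sqrt3\,\tau$, this gives

$$
\sigma\to\tanh s,\qquad N^2/N_0^2\to\cosh^{4/3}s .
$$

To control the tail, note that

$$
(\ln N^2)'=\tfrac43(\ln V)'-\tfrac83D+O(V^{-2}),\qquad D\ge D_0,\qquad (\ln V)'\ge\tfrac12
$$

for $b\le b_*$. For small $|D_0|$, and beyond a fixed time, it follows that $N^2\le CN_0^2V^{5/3}$. The integrand in (16) is then at most $CN_0^2V^{-1/3}\le CN_0^2e^{-\tau/6}$ in absolute value. Dominated convergence, together with $2L_0=2\sqrt3+\sqrt3N_0^2+O(D_0^2+N_0^4)$, gives (12).

In the coordinates $(D_0,N_0^2)$, the affine part of (12) maps the half-plane bijectively onto $\xi_-+\xi_+<2\eta$. Take $p=(\eta-a,\eta-a')$ with $a,a'>0$ small. The closed disc of radius $(a+a')/2$ about $p$ lies in that image, and on its preimage the remainder in (12) is $o(a+a')$. So the degree over $p$ is $\pm1$. ∎

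In the classical regimes $\sigma=\pm1$. Equation (10) therefore returns $\xi_+-\xi_-=\pm\ln3$ when the wall acts only after, or only before, the bounce. Part (d) shows that curvature does more than interpolate between the outcomes (4), since the pairs found there lie outside $\overline{\mathcal T}$.

### C. Bianchi IX

The new transitions also occur in the general diagonal Bianchi IX space-time, including in vacuum. Apply the scaling $a_1\to\lambda^2a_1$, $a_{2,3}\to\lambda a_{2,3}$, $(P_i,m)\to\lambda^4(P_i,m)$ to a finite segment of a Bianchi II solution. The remaining terms of the Bianchi IX potential, and their $q_i$-derivatives, then have relative size $O(\lambda^{-2})$. Adjust $N$ slightly to satisfy the constraint. By continuous dependence, there are Bianchi IX bounces joining Kasner epochs arbitrarily close to any pair in $\mathcal T$.

To follow entire cycles, I now restrict to the axisymmetric model with $m$ large. Divide $V,P_i,N,W$ by $m$ and multiply $\tau$ by $m$, keeping the same names. Equations (6) are unchanged, and the constraint becomes $V^2S=1+N^2-W^2$. With $\mu=\frac12\ln m$, $X=\frac12\ln2N$ and $Y=\ln W$,

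$$
\ln V=2Y-X+\mu,\qquad a_1=\sqrt m\,e^X,\qquad a_2=\sqrt m\,e^{Y-X}. \tag{17}
$$

At a midpoint the constraint reads

$$
3V^2\cos^2(D/2V)+e^{-\mu}\sqrt{2N}\,V=1+N^2 .
$$

The left side increases for $V>|D|/\pi$. So for large $\mu$, bounded values of $(D,N)$ again determine a unique midpoint. I also use the equivalent coordinates

$$
z=-X/\mu,\qquad \zeta=\eta-\delta,\qquad\text{where } D=\sqrt3\sinh\delta .
$$

Let $\mathcal F$ be the return map: evolve from a midpoint until $b=-\pi$, then shift $x$ by $\pi$. It acts on the gravitational variables only, since $\phi$ decouples. Its limit will be the billiard map

$$
T(z,\zeta)=\begin{cases}\big(g(\zeta)-z,\ 2\eta-\zeta\big), & z<g(\zeta),\\[4pt] \Big(\dfrac{z-g(\zeta)}{1+g(\zeta)},\ 2\eta+\zeta\Big), & z>g(\zeta),\end{cases} \tag{18}
$$

where

$$
g(\zeta)=\frac{2\tanh\zeta}{2-\tanh\zeta}=\frac{\cosh(\zeta+\eta)}{\cosh(\zeta-\eta)}-1 .
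$$

**Lemma 2.** *Let $\mu\to\infty$ along a sequence of midpoints of one of two kinds:*

*(i) $(D,N)\to(D_0,N_0)$ with $N_0>0$, in which case set $(z_0,\zeta_0)=(0,-\xi_+(D_0,N_0))$;*

*(ii) $(z,\zeta)\to(z_0,\zeta_0)$ with $z_0>0$.*

*Suppose $z_0\neq g(\zeta_0)$. Then $\mathcal F$ is eventually defined and continuous at these midpoints, and their images converge to $(z_1,\zeta_1)=T(z_0,\zeta_0)$. Throughout the cycle, $-X/\mu\le\max(z_0,z_1)+o(1)$ and $a_2\ge cm^{1/4}$.*

*Proof. Leaving the bounce.* The system (6) is smooth at $N=0$ and $W=0$. The data converge to a Bianchi II midpoint in case (i), and to a Bianchi I midpoint in case (ii). In the second case the argument for Theorem 1(a) applies with $D$ constant. In both cases the limiting solution has $V\to\infty$, $N\to0$ and

$$
(\Pi,P_1)\to(\cosh\zeta_0,\sinh\zeta_0).
$$

By continuous dependence, we can choose $\tau_*\to\infty$ so slowly that these limits, and $W\to0$, hold for the Bianchi IX solutions at $\tau=\tau_*$. We can also arrange that $\ln V_*$, where $V_*=V(\tau_*)$, and the changes in $X$ and $Y$ up to $\tau_*$ are $o(\mu)$.

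*The classical stage.* Let $A=P_1^2+N^2$ and $B=\Pi^2+W^2$. Continue the solution while $V\ge V_*$ and $A,B\le\cosh^2\zeta_0+1$. By (6) and (7), up to errors $O(V^{-2})$,

$$
X'=P_1,\quad Y'=\Pi,\quad P_1'=-2N^2,\quad \Pi'=-W^2,\quad A'=B'=0,\quad B-A=1 . \tag{19}
$$

When $W\le\frac12$, the last relation gives $\Pi^2\ge P_1^2+\frac12$. Then $Y'$ and $(\ln V)'$ have the sign of $\Pi$ and modulus at least $\frac12$. When $W\ge\frac12$, (17) gives $V\ge ce^\mu$, and $\Pi'\le-\frac15$.

The stage therefore consists of an expansion of duration $O(\mu)$, a turn of bounded duration, and a contraction of duration $O(\mu)$. Over the whole stage $\int V^{-2}d\tau=O(V_*^{-2})=o(1)$. Consequently $A$ and $B$ are constant up to $o(1)$, and the stage can only end by returning to $V=V_*$.

*The billiard limit.* Regard $X/\mu$ and $Y/\mu$ as functions of $(\tau-\tau_*)/\mu$. They are uniformly Lipschitz, so a subsequence converges uniformly to functions $\hat X$ and $\hat Y$. These are non-positive, because $N$ and $W$ are bounded.

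By (19), $P_1$ and $\Pi$ are non-increasing up to $o(1)$, and $\int(N^2+W^2)\,d\tau=O(1)$. Hence $\hat X$ and $\hat Y$ are concave, with slopes $\pm\sinh\zeta_0$ and $\pm\cosh\zeta_0$. Where $\hat X<0$, $N$ is exponentially small in $\mu$, so the slope of $\hat X$ cannot change. The same holds for $\hat Y$.

The limit is thus the unique ray that starts at $(-z_0,-\frac12(1+z_0))$ with velocity $(\sinh\zeta_0,\cosh\zeta_0)$ and is reflected at $\hat X=0$ and $\hat Y=0$. It ends on returning to the line $2\hat Y-\hat X=-1$, at $\hat X=-z_1$ say. The distance covered in $\hat Y$ is $1+\frac12(z_0+z_1)$, so

$$
z_0\mp z_1=\tanh\zeta_0\,\Big[1+\frac{z_0+z_1}2\Big],
$$

with the lower sign if the wall $\hat X=0$ is hit. Solving for $z_1$ gives the first component of (18), with a reflection exactly when $z_0<g(\zeta_0)$. In either case $z_1>0$. At the end of the stage $N$ and $W$ are therefore exponentially small, and

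$$
D=\Pi-2P_1\to-\sqrt3\sinh(\eta\pm\zeta_0).
$$

This gives the second component of (18).

*Entering the next bounce.* After the shift, $x\in\mathcal D$ and $u=-\frac12\ln V_*+O(1)$. While $W^2\le\frac12$, Lemma 1 gives $u'\ge c$, and $X$ and $Y$ change by $o(\mu)$ before $u=0$. So $N$ and $W$ remain exponentially small. The midpoint is reached transversally in a time $o(\mu)$, and $D$ changes by $o(1)$.

The bound on $X$ follows from the concavity of $\hat X$. The bound on $a_2$ follows from (17), since $V\ge c$ and $X\le C$ throughout. ∎

Lemma 2 holds along every convergent sequence of data, so the convergence is uniform on compact sets. Time reversal acts by $(z,\zeta)\to(z,2\eta-\zeta)$, and $T(0,-\xi)=(g(\xi),2\eta-\xi)$. Hence, for midpoints of kind (i),

$$
\mathcal F^{-1}(D_0,N_0)\to\big(g(\xi_-),\,\xi_-\big). \tag{20}
$$

### D. Chaos

The billiard has a corner at $z=0$, where the curvature wall meets the bounce. By Theorem 1, a ray entering this corner can leave in a continuum of directions. Chaotic solutions are obtained by choosing, at each visit, among several rays that return to the corner.

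Consider sequences $(n_j)_{j\in\mathbb Z}$ of one of two types.

- **Type A:** $n_j\in\{2,3,4\}$, with $|n_{j+1}-n_j|\le1$ and no two consecutive 2's.
- **Type B:** the $n_j$ are chosen freely from a fixed finite set of at least two odd integers, all larger than an absolute constant $n_*$.

**Theorem 2.** *For either type there are $m_0,c>0$ such that the following holds for every $m\ge m_0$.*

*Each allowed sequence is realized by an axisymmetric Bianchi IX solution with infinitely many cycles. Every midpoint of this solution is either curved, with $|{}^{(3)}\!R|\ge c$, or flat, with $|{}^{(3)}\!R|\le m^{-c}$. The $j$-th and $(j+1)$-th curved midpoints are $n_j$ cycles apart. Periodic sequences are realized by periodic solutions.*

*The map $\mathcal F$ has a compact invariant set of positive topological entropy. For type A this entropy exceeds $1/4$. For type B all three scale factors exceed $m^{1/6}$ at all times.*

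*Proof. Returning rays.* For each symbol $n$, I first find $\xi_n>0$ such that $(\xi_n,\xi_n)$ is a non-degenerate zero of

$$
\Psi_n(\alpha,\beta)=T^{n-1}(0,-\alpha)-\big(g(\beta),\beta\big).
$$

Write $(z_i,\zeta_i)=T^i(0,-\alpha)$. The Jacobian of $\Psi_n$ at such a zero is $-dG/d\alpha$, where $G=z_{n-1}-g(\zeta_{n-1})$.

For type A, use only the second branch of (18). The product telescopes:

$$
\zeta_i=2i\eta-\alpha,\qquad 1+z_i=\frac{\cosh(\alpha+\eta)}{\cosh\big((2i-1)\eta-\alpha\big)} .
$$

At $\alpha=\xi_n=(n-1)\eta$ one has $z_i>0$ for $0<i<n$, so this branch is the correct one. Also $\zeta_{n-1}=\xi_n$ and $G=0$. The ratio

$$
\frac{1+z_{n-1}}{1+g(\zeta_{n-1})}=\frac{\cosh(\alpha+\eta)}{\cosh\big((2n-1)\eta-\alpha\big)}
$$

has logarithmic derivative $2\tanh n\eta\ne0$ there, so the zero is non-degenerate. The pair $(\xi_n,\xi_{n'})$ lies in $\mathcal T$ exactly when $|n-n'|<2<n+n'-2$. By Theorem 1(c), every allowed pair is essential.

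For type B, let $n=2k+1$, $0<\alpha<\eta$ and $w=g(2\eta-\alpha)-g(\alpha)>0$. After the first step, use the first branch of (18):

$$
(z_{2i-1},\zeta_{2i-1})=\big(g(\alpha)-(i-1)w,\ 2\eta-\alpha\big),\qquad (z_{2i},\zeta_{2i})=(iw,\ \alpha),\qquad 1\le i\le k .
$$

Then $G=k\,g(2\eta-\alpha)-(k+1)\,g(\alpha)$. It has negative derivative, with $G(0)>0>G(\eta)$, so it has a unique zero $\xi_n$. At this zero $kw=g(\xi_n)$. This verifies the branch conditions and gives

$$
0<z_i\le g(\xi_n)<g(\eta)=\tfrac23\qquad(0<i<n). \tag{21}
$$

Since $w<2/(3k)$, $\xi_n\to\eta$ from below as $n\to\infty$. By Theorem 1(d), all pairs $(\xi_n,\xi_{n'})$ with $n,n'>n_*$ are essential, for a suitable $n_*$.

*Gluing.* For each allowed pair choose a set $Q_{nn'}$ on which $\Xi$ has non-zero degree over $(\xi_n,\xi_{n'})$. Choose open intervals $I_n\ni\xi_n$ so small that:

- the branches of $T$ used above do not change on $\bar I_n$;
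- $\Psi_n$ has no other zero in $\bar I_n^2$;
- $\bar I_n\times\bar I_{n'}$ avoids $\Xi(\partial Q_{nn'})$.

Replace $Q_{nn'}$ by its intersection with $\Xi^{-1}(I_n\times I_{n'})$. The degree is unchanged, and $\Xi$ now maps $\partial Q_{nn'}$ into the boundary of that rectangle.

Given a periodic allowed sequence, seek a periodic sequence of midpoints $\omega_j\in Q_{n_{j-1}n_j}$ such that, in the coordinates $(z,\zeta)$,

$$
\mathcal F^{\,n_j-1}(\omega_j)-\mathcal F^{-1}(\omega_{j+1})=0 . \tag{22}
$$

By Lemma 2 and (20), the left side is continuous for large $m$, and it converges uniformly to

$$
\Psi_{n_j}\big(\xi_+(\omega_j),\,\xi_-(\omega_{j+1})\big).
$$

Over one period, this limiting system is the composition of a product of maps $\Xi$, a permutation of coordinates, and a product of maps $\Psi_n$. By the product formula, its degree over zero on $\prod_jQ_{n_{j-1}n_j}$ is non-zero.

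On the boundary of this product, some $\xi_\pm(\omega_j)$ is an endpoint of its interval. So some component of the limiting system has norm at least

$$
c_1=\min_n\ \min_{\partial(I_n^2)}|\Psi_n|>0 .
$$

There are finitely many allowed pairs. We can therefore choose $m_0$, independently of the sequence and its period, so that each component of (22) is within $c_1/2$ of its limit for $m\ge m_0$. Homotopy invariance of the degree then gives a solution of (22), that is, a periodic orbit.

Every finite allowed word extends to a periodic sequence. Compactness of the $\bar Q_{nn'}$ and a diagonal argument therefore give a solution of (22), with $\omega_j\in\bar Q_{n_{j-1}n_j}$, for every allowed sequence.

*Entropy.* Let $\Lambda$ consist of all midpoints on all these solutions. It is invariant, and it is compact by the same diagonal argument.

At every point of $\Lambda$, $V$ is bounded above and below and $W^2=O(m^{-1/2})$. At the $\omega_j$, $N$ is bounded below. At the intervening midpoints $z\ge c$, so $N$ is bounded by a negative power of $m$. This proves the dichotomy between curved and flat midpoints.

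Labelling them 1 and 0 defines a continuous map from $\Lambda$ onto the set of binary sequences whose gaps between 1's form an allowed sequence. It carries $\mathcal F$ to the shift, so the entropy of $\mathcal F$ on $\Lambda$ is at least that of this subshift.

For type B, words of at least two different lengths can be concatenated freely, so the entropy is positive. For type A, the blocks $(3)$, $(3,2)$ and $(3,4,\dots,4)$ can be concatenated freely. They last $3$, $5$ and $7,11,\dots$ cycles. The entropy is therefore at least the root $H$ of

$$
e^{-3H}+e^{-5H}+\frac{e^{-7H}}{1-e^{-4H}}=1 .
$$

At $H=\frac14$ the left side exceeds $0.47+0.28+0.27>1$. Hence $H>\frac14$.

Finally, for type B, (21) and Lemma 2 give $-X/\mu<\frac23$ at all times, provided the $I_n$ are small and $m$ is large. By (17), $a_1>m^{1/6}$, while $a_2=a_3\ge cm^{1/4}>m^{1/6}$. ∎

The axisymmetric solutions form an invariant subset of the diagonal Bianchi IX phase space, so the full model has at least this entropy. Because the entropy is counted per cycle, it does not depend on a choice of time coordinate.

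## IV. Discussion

The transition rule of [6] is the boundary of a two-dimensional family of transitions. When the curvature at the bounce is small, the rule holds with the uniform error (11). When it is not, every pair in the triangle region (5) occurs, the change in rapidity is universally bounded, and the identity (10) holds exactly. For example, a universe that contracts with $k_1=-2/7$ can emerge with any $k_1$ in $(-20/61,\,0)$. The rule of [6] gives only the two endpoints.

These extra transitions produce chaos in a sector that is classically integrable. In the billiard map (18), the rapidity only changes sign or shifts by $\ln3$, and all the choices in Theorem 2 are made at the curved bounces. This mechanism differs from the one seen numerically in vacuum, where nearby solutions separate mainly at the recollapse [12].

Several limitations remain.

1. The range of $\Xi$ has not been determined exactly, and (10) is an identity along the solution, not a closed formula. For $E=0$ the range extends outside $\overline{\mathcal T}$. The same appears to be true in vacuum: the exponents reported for Fig. 5 of [12] correspond to $\xi_-+\xi_+\approx1.02<\ln3$.
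2. Theorem 2 needs a scalar field. It gives a chaotic invariant set and says nothing about its measure.
3. Both theorems concern the effective equations of the 'K' quantization, which are expected to be reliable when the scale factors are much larger than $\ell_{\rm Pl}$ [17]. The type A solutions, which give the explicit entropy bound, need not meet this condition. The type B solutions meet it with an arbitrarily large margin.

For the BKL picture, the results show that a bounce applied point by point cannot in general be described by the Kasner exponents alone. The outgoing epoch also depends on the distance to the curvature wall when the Planck regime is reached.
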